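# Real elliptic surfaces, multiple fibres and the Ragsdale–Viro inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Mangolte states that every regular elliptic surface without multiple fibres deforms to a real surface with $h_1^{\rm alg}=h_1=h^{1,1}$. We remove both hypotheses. If $q\ne\chi(\mathcal O)+1$, such a deformation exists if and only if $q\le\chi(\mathcal O)$ and the multiplicities satisfy an explicit 2-adic condition. We also find the largest values of $h_1$ and $h_1^{\rm alg}$ in every deformation class of regular elliptic surfaces.

## 1. Introduction

Surfaces are smooth, connected and projective. A real surface is a surface $X$ together with an anti-holomorphic involution $\sigma$, whose fixed locus is written $X(\mathbb R)$. Let $h_1$ be the dimension of $H_1(X(\mathbb R),\mathbb Z/2)$, and $h_1^{\rm alg}$ that of the subspace spanned by real algebraic curves. We call $X$ *extremal* if
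$$h_1^{\rm alg}=h_1=h^{1,1}.$$

An elliptic surface is a surface with a fibration $\pi:X\to\Delta$ in curves of genus one. It is real if $\sigma$ permutes the fibres. We put $k=\chi(\mathcal O_X)$ and $q=\dim H^1(X,\mathcal O_X)$, and we denote by $m_1,\dots,m_r$ the multiplicities of the multiple fibres. The surface is regular if $q=0$.

For regular real elliptic surfaces without multiple fibres, Kharlamov proved the Ragsdale–Viro inequality $h_1\le h^{1,1}$, see [AM]. The main theorem of Mangolte [Ma] states that every complex deformation class of such surfaces contains an extremal surface. This fails for Enriques surfaces, whose multiplicities are $(2,2)$, see [Ma], [MavH]. The later papers [AM], [BM], [DIK] study the topology of real elliptic surfaces without multiple fibres. Here we allow multiple fibres and a base of any genus.

**(1.1) Definition.** An even multiplicity is *dominant* if its 2-adic valuation is the largest among $m_1,\dots,m_r$. The multiplicities are *admissible* if none is even, or if exactly one dominant value occurs an odd number of times.

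Thus $(2,3)$, $(2,4)$ and $(2,2,2)$ are admissible, while $(2,2)$, $(2,6)$ and $(2,4,4)$ are not. Our main result is the following.

**(1.2) Theorem.** *Let $X$ be an elliptic surface with $q\neq k+1$. Then $X$ can be deformed over $\mathbb C$ into an extremal real surface if and only if $q\le k$ and its multiplicities are admissible.*

This settles the question for all regular elliptic surfaces, since they have $k\ge1$. For these we also obtain the optimal bounds. Let $e$ be the number of even multiplicities, and put $\tau=\max(e-1,0)$.

**(1.3) Theorem.** *Every regular real elliptic surface satisfies*
$$h_1^{\rm alg}\le h^{1,1}+\tau,\qquad h_1\le h^{1,1}+2\tau .$$
*Every regular elliptic surface can be deformed over $\mathbb C$ into a real elliptic surface for which both inequalities are equalities.*

On the line $q=k+1$ the answer is different.

**(1.4) Theorem.** *Let $X$ be an elliptic surface with $k\ge1$ and $q=k+1$. If $X$ can be deformed into an extremal real surface, then its multiplicities are admissible and every non-dominant even value occurs an even number of times. The converse holds for $k=1$.*

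*Remarks.* A simply connected elliptic surface has $e\le1$. So the theorems of Kharlamov and Mangolte both extend to all simply connected elliptic surfaces, including Dolgachev surfaces. For Enriques surfaces, Theorem 1.3 gives the known values $11$ and $12$.

We do not know whether the converse in Theorem 1.4 holds for $k\ge2$, and we do not treat $(k,q)=(0,1)$. These are the only cases in which the existence of an extremal deformation is left undecided.

The idea of using real forms of Shioda's modular surfaces [Sho] comes from [Ma]. We need different modular surfaces, and we do not rely on the theorem of [Ma] (see Remark 2.4). Ours have a single reducible fibre. Over $\mathbb C$ and for $q=0$, such surfaces correspond to the Davenport–Stothers triples studied by Stothers and Shioda, see [SS].

Section 2 contains preliminaries on algebraic cycles. Section 3 gives the obstructions to extremality, and Section 4 the inequalities of Theorem 1.3. In Section 5 we construct the modular surfaces, and in Section 6 we add multiple fibres to them. The proofs are completed in Section 7.

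## 2. Preliminaries: algebraic cycles on real surfaces

We refer to [BH] and [Si]. A real divisor $D$ on a real surface $X$ has a class $[D]\in H_1(X(\mathbb R),\mathbb Z/2)$. It is dual to the first Stiefel–Whitney class of the real line bundle that $\mathcal O(D)$ induces on $X(\mathbb R)$. One has $[C+\sigma C]=0$ for every curve $C$, and
$$[D]\cdot[D']\equiv D.D' \pmod 2. \tag{2.1}$$
Blowing up a real point increases each of $h_1^{\rm alg}$, $h_1$, $h^{1,1}$ by one. Blowing up two conjugate points increases only $h^{1,1}$.

The isometry $\sigma^*$ of $H^2(X,\mathbb R)$ sends the class of a curve $C$ to minus the class of $\sigma C$. Let $h_+$ be the dimension of its fixed space in $H^{1,1}\cap H^2(X,\mathbb R)$. By the Hodge index theorem, $h_+$ is the negative index of the intersection form on $H^2(X,\mathbb R)^\sigma$. The traces of $\sigma^*$ on $H^1$, $H^3$ and $H^{2,0}\oplus H^{0,2}$ vanish. Writing $\#$ for the number of connected components, we get from the Lefschetz formula
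$$\chi(X(\mathbb R))=2-h^{1,1}+2h_+,\qquad h_1=h^{1,1}+2\big(\#X(\mathbb R)-1-h_+\big). \tag{2.2}$$

Let $\Lambda$ be the lattice of real divisors modulo numerical equivalence.

**(2.3) Proposition.**

1. *If $X(\mathbb R)$ is connected and $h_1^{\rm alg}\ge h^{1,1}$, then $X$ is extremal.*
2. *If $X$ is extremal, then $\Lambda$ has rank $h^{1,1}$ and odd discriminant, and $D\mapsto[D]$ induces an isomorphism $\Lambda/2\Lambda\cong H_1(X(\mathbb R),\mathbb Z/2)$. Moreover $X(\mathbb R)$ is connected and $\chi(X(\mathbb R))=2-h^{1,1}$.*

*Proof.* Part (1) follows from (2.2). In (2), all classes are algebraic, so a numerically trivial real divisor has class zero by (2.1) and Poincaré duality. Thus $\Lambda/2\Lambda$ maps onto $H_1$. As $\operatorname{rank}\Lambda\le h^{1,1}=h_1$, this map is bijective, and the discriminant is odd by (2.1). Finally $h_+=0$, and (2.2) gives the rest. ∎

The obstruction coming from numerically trivial divisors appears in [MavH] and, in general form, in [BW].

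**(2.4) Remark.** The surfaces $X_k$, $k\ge2$, in the arXiv version of [Ma] have $k+1$ fibres of type $I_m^*$. The section and the fibre components span a sublattice of $\Lambda$ of discriminant $\pm4^{k+1}$. Its index is at most $4$, because torsion sections inject into the component group of an additive fibre. So $\Lambda$ has even discriminant. These surfaces satisfy $h_1=h^{1,1}$, but by (2.3) they do not satisfy $h_1^{\rm alg}=h_1$. The theorem stated there is nevertheless true, being a case of Theorem 1.2.

## 3. Real elliptic surfaces

Let $\pi:X\to\Delta$ be a relatively minimal real elliptic surface. Let $F$ be the numerical class of a fibre, and write $\pi^*u=m_uF_u$, where $m_u$ is the multiplicity. We call the fibre *even* if $m_u$ is even, and *singular* if $F_u$ is singular. Recall from [BPV, Ch. III, V] that
$$h^{1,1}=10k+2q,\qquad \sum_u\chi(F_u)=12k, \tag{3.1}$$
and that $q$ is the genus of $\Delta$ when $k\geq 1$. If $m_u>1$, then $F_u$ has type $I_n$ with $n\ge0$, and $\mathcal O(F_u)|_{F_u}$ has order exactly $m_u$.

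A real fibre of type $I_n$, $n\ge1$, is *split* if $\sigma$ acts trivially on $H_1(F_u,\mathbb Z)\cong\mathbb Z$, and *non-split* otherwise. In the split case the vanishing cycle is anti-invariant, and $\sigma$ acts on the dual cycle as the identity or as a half-turn. In the non-split case the vanishing cycle is invariant, and $\sigma$ acts as a reflection. For an additive fibre, the incidence graph of components and singular points is a tree, whose fixed part is connected. This gives the following table.

**(3.2)**

| $F_u$ | $F_u(\mathbb R)$ | $\chi(F_u(\mathbb R))$ |
|---|---|---|
| smooth | at most two circles | $0$ |
| non-split $I_n$ | at most two components, each a circle or an isolated node | $\ge0$ |
| split $I_n$ | connected, or empty | $-n$, or $0$ |
| additive | connected, or empty | $\ge 2-\chi(F_u)$ |

Suppose that a component has odd multiplicity in $\pi^*u$. Near any real point of it where the reduced fibre is smooth, $\pi|_{X(\mathbb R)}$ takes values on both sides of $u$. Even fibres behave differently.

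**(3.3) Lemma.** *Let $F_u$ be a real even fibre.*

1. *Each point of $F_u(\mathbb R)$ has a neighbourhood in $X(\mathbb R)$ lying over one side of $u$. Hence $\pi|_{X(\mathbb R)}$ lifts continuously to $\Delta(\mathbb R)$ cut open at $u$.*
2. *If $F_u$ is split and has real points, then $\mathcal O(F_u)$ is topologically non-trivial on $F_u(\mathbb R)$.*

*Proof.* A real coordinate at $u$ pulls back locally to a unit times a square, which gives (1). In (2), a real line bundle of multidegree zero on $F_u$ is given by a gluing constant in $\mathbb R^*$. For $\mathcal O(F_u)$ this constant has finite order $m_u>1$, so it is $-1$. The bundle is therefore non-trivial along a real loop going once round the cycle. ∎

**(3.4) Proposition.** *Let $X$ be an extremal real surface with an elliptic fibration $\pi$. Then $\pi$ is real and $q\le k+1$. If $k\ge1$ and some multiplicity is even, then exactly one dominant fibre is real.*

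*Proof.* As $\Lambda$ has rank $h^{1,1}$, every curve is numerically equivalent to its conjugate. So $\sigma$ permutes the fibres, and irreducible curves of negative square are real. Contracting a real $(-1)$-curve preserves extremality, so we may assume that $\pi$ is relatively minimal. By (2.3), (3.1) and (3.2),
$$2-10k-2q=\chi(X(\mathbb R))=\sum_{u\in\Delta(\mathbb R)}\chi(F_u(\mathbb R))\ge-12k. \tag{3.5}$$
Hence $q\le k+1$. Assume now that $k\ge1$ and that some multiplicity is even.

*At least one dominant fibre is real.* Let $f$ generate $\Lambda\cap\mathbb QF$, and write $F=df$ with $d>0$. Since $f$ is primitive, $[f]\ne0$ by (2.3).

For large $l$, a real divisor of class $f+lF$ has holomorphic Euler characteristic $k>0$ and no $H^2$. It is thus equivalent to an effective real divisor. This divisor is vertical of square zero, so it is a sum of curves $F_u$ by Zariski's lemma. Hence $f$ is an integral combination of real divisors $F_u$ and of sums $F_v+\sigma F_v$.

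These sums have class zero, so they are even multiples of $f$. It follows that some real $F_u$ is an odd multiple of $f$, that is, $d/m_u$ is odd. It also follows that $m_v$ divides $d$ for non-real $v$, as it does for real $v$. So $m_u$ is dominant. Moreover, for real $v$,
$$[F_v]=[f]\neq 0\ \text{ if } m_v\text{ is dominant},\qquad [F_v]=0\ \text{ otherwise}. \tag{3.6}$$

*At most one dominant fibre is real.* Suppose that $F_u$ and $F_v$ are two of them. Both have real points. As $X(\mathbb R)$ is connected, (3.3) shows that $\pi(X(\mathbb R))$ is an arc $[u,v]$.

By (3.6), $\mathcal O(F_u+F_v)$ is trivial on $X(\mathbb R)$. So $F_u$ and $F_v$ are not split, by (3.3). The canonical section of this bundle becomes a function $\varphi$ on $X(\mathbb R)$. It vanishes exactly on $F_u(\mathbb R)\cup F_v(\mathbb R)$ and changes sign across the smooth points of these curves.

Let $w\in(u,v)$. If $\varphi$ had constant sign on $F_w(\mathbb R)$, say positive, the chain $\{\varphi\le0\}\cap\pi^{-1}[u,w]$ would have boundary $F_u(\mathbb R)$ modulo $2$, contrary to (3.6). So $F_w(\mathbb R)$ is disconnected. All fibres over $[u,v]$ are therefore smooth or non-split, and $\chi(X(\mathbb R))\ge0$ by (3.2). This contradicts $\chi(X(\mathbb R))=2-10k-2q$. ∎

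**(3.7) Proposition.** *If moreover $q=k+1\ge2$, then at most one even fibre is real.*

*Proof.* Again we take $\pi$ relatively minimal. Equality holds in (3.5), so all singular fibres are real and split, with real points. Let $S\subset\Delta$ be their image, and put $\nu=|S|\ge1$. The set $S$ lies on the component $\Omega$ of $\Delta(\mathbb R)$ that contains $\pi(X(\mathbb R))$.

We first show that $\Delta(\mathbb R)=\Omega$. The Jacobian fibration is semistable, and its Hodge bundle $L$ has degree $k$. The derivative of its period map is a non-zero section of $\Omega^1_\Delta(S)\otimes L^{-2}$. So the period map has at most $2q-2+\nu-2k=\nu$ critical points.

On $\Delta(\mathbb R)\setminus S$, divide the period of a primitive anti-invariant cycle by that of a primitive invariant cycle. The ratio is purely imaginary, so the critical points of its modulus are critical points of the period map. This modulus is positive and tends to $0$ at each point of $S$. It therefore has a maximum on each of the $\nu$ arcs of $\Omega\setminus S$. Another component of $\Delta(\mathbb R)$ would give one critical point too many.

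Suppose now that two even fibres are real. By (3.3), $\pi(X(\mathbb R))$ is an arc $I$ with no even fibre in its interior. No real fibre has an isolated real point, so the fibres over the two endpoints of $I$ are even. One of them, $F_v$, is not dominant. Then $[F_v]=0$ by (3.6), and $F_v$ is smooth by (3.3).

The canonical section of $\mathcal O(F_v)$ gives a function $\varphi$ on $X(\mathbb R)$ that vanishes only on $F_v(\mathbb R)$ and changes sign there. Take $w\in S$. As $F_w(\mathbb R)$ is connected, we may assume that $\varphi>0$ on it. The image of $\{\varphi\le0\}\cap\pi^{-1}[v,w]$ has a last point $w'$, which lies in $(v,w)$. Near a smooth real point of $F_{w'}$ where $\varphi<0$, the map $\pi$ then stays on one side of $w'$. This is impossible, since $m_{w'}$ is odd. ∎

## 4. The Ragsdale–Viro inequality with multiple fibres

We prove the inequalities of Theorem 1.3. We may assume that $\pi$ is relatively minimal and that $X(\mathbb R)\ne\emptyset$, so that $\Delta(\mathbb R)$ is a circle.

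By [FM, Ch. II, §2], $H_1(X,\mathbb Z)$ is the quotient of $\bigoplus\mathbb Z/m_i$ by the element $(1,\dots,1)$. So $\operatorname{Pic}X$ is finitely generated, has rank at most $h^{1,1}$, and has 2-torsion of dimension $\tau$. The real divisor classes form a subgroup $G$ of it, and therefore
$$h_1^{\rm alg}\le\dim G/2G\le h^{1,1}+\tau .$$

By (2.2), the second inequality amounts to
$$\#X(\mathbb R)\le h_++\max(e,1). \tag{4.1}$$
As in Kharlamov's proof, we look for invariant classes of negative square. Call a closed arc of $\Delta(\mathbb R)$ a *link* if the fibres over its two endpoints are non-split and no singular fibre lies over its interior.

**(4.2) Lemma.** *Suppose that $c$ real fibres have a non-real component and that there are $p$ disjoint links. Then $h_+\ge c+p$.*

*Proof.* Each of the $c$ fibres gives an invariant class $C-\sigma C$, of negative square by Zariski's lemma.

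Consider a link $[u,v]$ with fibres of types $I_n$ and $I_{n'}$. Take a thin $\sigma$-stable disc $U$ around it and a general point $w\in(u,v)$. A primitive invariant class $\alpha\in H_1(F_w,\mathbb Z)$ is the vanishing cycle at both ends. Choose $\beta$ whose variation around $u$ is $n\alpha$. Transporting $\beta/n$ along a loop around $u$ gives a rational 2-chain with boundary $\alpha$. Subtracting the analogous chain for $v$ gives a rational cycle $Z$ over $U$. It avoids the singular and multiple fibres, and is orthogonal to all fibre components.

The number $Z^2$ depends only on the torus bundle near the two loops. We may thus compute it after replacing $I_n$ and $I_{n'}$ by $n$ and $n'$ nodal fibres with vanishing cycle $\alpha$. Each of the two chains is then an average of disjoint Lefschetz thimbles, each of relative square $-1$. Hence $Z^2=-1/n-1/n'<0$.

By Mayer–Vietoris, the quotient of $H_2(\pi^{-1}U,\mathbb Q)$ by the fibre components embeds equivariantly in $H_1(F_w,\mathbb Q)$, and $Z$ maps to $\alpha$. So $\sigma_*Z-Z$ is a combination of fibre components. Being orthogonal to all of them, it is a multiple of $F$. We may therefore replace $Z$ by the invariant class $(Z+\sigma_*Z)/2$. The $c+p$ classes obtained are pairwise orthogonal and have negative squares. ∎

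*Proof of (4.1).* Give each $u\in\Delta(\mathbb R)$ a weight $b_u$, counting $1$ if $F_u$ has a non-real component and a further $1$ if $m_u$ is even. Call $u$ a *gate* if $F_u$ is split or additive and $b_u=0$. The real fibre over a gate is connected and non-empty, and $X(\mathbb R)$ extends from it to both sides.

An *end* is a connected component of some $F_u(\mathbb R)$ that has a neighbourhood in $X(\mathbb R)$ lying over one side of $u$. By (3.2), the number of ends over $u$ is at most

- $2b_u$ if $F_u$ is smooth;
- $2b_u+1$ if $F_u$ is non-split;
- $2b_u-1$ if $F_u$ is split or additive and $u$ is not a gate.

In the second case, note that when $b_u=0$ the only possible end is the node of a fibre $I_1$.

Let $A$ be a connected component of the complement of the gates, and let $b_A$ be its total weight. Suppose that $A$ carries $n_A$ non-split fibres and $c_A$ other singular fibres. The non-split ones form at most $c_A+1$ consecutive runs. So $A$ contains $p_A$ disjoint links, with $n_A\le2p_A+c_A+1$. The number of ends over $A$ is therefore at most
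$$2b_A+n_A-c_A\le2(b_A+p_A)+1. \tag{4.3}$$
If $e'\le e$ is the number of real even fibres, Lemma 4.2 gives
$$\sum_A(b_A+p_A)\le h_++e'. \tag{4.4}$$

Suppose first that there is a gate. Call $A$ *broken* if no component of $X(\mathbb R)\cap\pi^{-1}A$ maps onto $A$. Each component of $X(\mathbb R)$ lying entirely over $A$ has at least two ends. If $A$ is broken, the pieces issuing from its two extremities give two further ends. By (4.3), the number of components lying over $A$, increased by one if $A$ is broken, is at most $b_A+p_A$.

If $j$ arcs are broken, at most $\max(j,1)$ components meet the fibres over gates. For $j\ge1$, (4.4) thus gives $\#X(\mathbb R)\le h_++e'$. For $j=0$ we have $e'=0$ by (3.3), and $\#X(\mathbb R)\le h_++1$.

Suppose next that there is no gate. A component on which $\pi$ lifts to the universal cover of the circle has at least two ends, so there are at most $h_++e'$ such components. If there is a component on which $\pi$ does not lift, then $e'=0$ by (3.3). This proves (4.1), unless there are two components of the latter kind.

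In that case both components meet every real fibre. They exhaust $X(\mathbb R)$, since a smooth fibre has at most two circles. All real fibres are disconnected, so $\chi(X(\mathbb R))\ge0$ by (3.2). Hence $h_1\le4\le h^{1,1}$, and (4.1) follows from (2.2). ∎

## 5. Real modular elliptic surfaces

**(5.1) Proposition.** *Let $k\ge1$, $0\le q\le k$ and $n=10k+2q-1$. There is a relatively minimal real elliptic surface $Y_{k,q}\to\Delta$, with a real section and invariants $k,q$, such that $\Delta(\mathbb R)$ is a circle carrying exactly two singular fibres: a split $I_n$ over a point $u_0$, and a non-split $I_1$ over a point $u_1$.*

*Proof.* *The base.* Put $p=k+q$ and $d=k-q$. Take a regular polygon with sides $s_{-p},\dots,s_p$ in cyclic order. Name its vertices so that
$$s_0=[v_0',v_0],\qquad s_i=[v_{i-1},v_i],\qquad s_{-i}=[v_i',v_{i-1}']\quad(1\le i\le p),$$
with $v_p=v_p'$. Divide it into $2p-1$ triangles by the diagonals from $v_p$. Form a closed oriented surface $\Delta$ as follows.

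- For $|i|\le d$, attach a triangle along $s_i$, and fold its two free sides onto each other.
- For $i=d+1,d+3,\dots,p-1$, glue $s_i$ to $s_{-i-1}$ and $s_{i+1}$ to $s_{-i}$, reversing the boundary orientation.

The first operation identifies all $v_i,v_i'$ with $i\le d$. The second gives $v_{i-1}\sim v_i'\sim v_{i+1}$ and $v_{i-1}'\sim v_i\sim v_{i+1}'$. So the vertices of the polygon become a single point $u_0$. There are $4k$ triangles, $6k$ edges and $2d+2$ vertices, and $\Delta$ has genus $q$. Each of the $2d+1$ tips of the folded triangles carries one corner, and $u_0$ carries the other $12k-2d-1=n$.

The reflection $s_i\leftrightarrow s_{-i}$ induces an orientation-reversing involution $\sigma$ of $\Delta$. Its fixed locus consists of the axis of the polygon, the axis of the triangle attached to $s_0$, and the folded edge of that triangle. This is one circle, passing through $u_0$ and through one tip $u_1$.

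Map the triangles of the barycentric subdivision alternately to the upper and lower half-planes, sending centres to $0$, midpoints to $1$ and vertices to $\infty$. We can do this compatibly with $\sigma$. Then $\Delta$ becomes a real algebraic curve with a real function $J$ such that
$$\operatorname{div}J=3A-P,\qquad\operatorname{div}(J-1)=2A'-P .$$
Here $\deg A=4k$, $\deg A'=6k$, and $P$ is the sum of $nu_0$ and the tips. Thus $\Delta$ is the modular curve of a torsion-free subgroup of index $12k$ in $\mathrm{PSL}(2,\mathbb Z)$.

*The surface.* Since $\Delta(\mathbb R)$ is a circle, the real points of the Jacobian of $\Delta$ form a connected, hence divisible, group, and all of them are represented by real divisors [GH]. So $A'-A\sim2L$ for a real divisor $L$ of degree $k$. From $3A\sim2A'$ we get $4L\sim A$ and $6L\sim A'$.

Choose real sections $g_2$ of $\mathcal O(4L)$ and $g_3$ of $\mathcal O(6L)$ with divisors $A$ and $A'$. Rescale $g_2$ so that $27g_3^2/g_2^3=(J-1)/J$. Let $Y_{k,q}$ be the minimal resolution of
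$$y^2=4x^3-g_2x-g_3 .$$
The discriminant $g_2^3/J$ has divisor $P$, which is disjoint from $A$. So the singular fibres are $I_n$ over $u_0$ and $I_1$ over the tips. Changing the sign of $g_3$ if necessary, we make the fibre $I_n$ split.

All its components are then real. With the section they span a lattice of rank $n+1=h^{1,1}$. So $h_+=0$, and the real part has Euler characteristic $1-n$ by (2.2). The fibre over $u_0$ contributes $-n$. Hence the fibre over $u_1$ contributes $1$ and is non-split. ∎

Since $n$ is odd, the discriminant changes sign at $u_0$ and $u_1$. These points divide $\Delta(\mathbb R)$ into an open arc $\Delta_+$, where the real fibres have two components, and an open arc $\Delta_-$, where they have one.

## 6. Real logarithmic transformations

Real versions of Kodaira's logarithmic transformation are used for instance in [Fu], and real torsors without multiple fibres are studied in [DIK]. We need a version that yields a projective surface with a real divisor of controlled fibre degree.

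Let $Y\to\Delta$ be a relatively minimal real elliptic surface with a real section and a split fibre $I_n$ over $u_0$. Over a small disc with real coordinate $t$ centred at $u_0$, Tate's uniformization gives
$$Y_t=\mathbb C^*/Q(t)^{\mathbb Z}\quad(t\neq0),\qquad \sigma(t,w)=(\bar t,\bar w).$$
We can take $Q=\pm t^n$, and $Q=t^n$ if $n$ is odd.

Choose distinct non-zero points $t_1,\dots,t_r$ in the disc and multiplicities $m_1,\dots,m_r$, so that the set of pairs $(t_i,m_i)$ is stable under conjugation. Let $N$ be the least common multiple of the $m_i$. Cut the disc along each segment $[0,t_i]$, and label this cut by $\zeta_i=\exp(2\pi\sqrt{-1}/m_i)$.

When $Q=t^n$ we also allow one *extra cut* $[t_a,t_b]$, labelled by $\sqrt Q>0$, provided that
$$0<t_a<t_b,\qquad m_a,m_b\text{ are even},\qquad m_i\mid N/2\ \text{ for all real }t_i>t_a. \tag{6.1}$$
Where cuts overlap, multiply their labels. Reglue $Y$ along a cut with label $c$ by identifying $w$ on the bank of smaller argument with $cw$ on the other bank.

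The labels are $N$-torsion sections, and $c(\bar t)=\overline{c(t)}^{\,-1}$ in $Y_{\bar t}$. Since conjugation exchanges the two kinds of banks, $\sigma$ respects the gluing.

Remove from $\Delta$ the $t_i$ and the critical values. The same gluing, applied to the $N$-torsion subgroup $Y[N]$, gives a finite covering $T$ of the remaining curve, which is a real torsor under $Y[N]$. It is algebraic by Riemann's existence theorem. The reglued family is the associated $Y$-torsor, so it is algebraic and defined over $\mathbb R$. Let $X\to\Delta$ be its relatively minimal projective model.

**(6.2) Lemma.**

1. *The singular fibres of $X$ are those of $Y$, and the two fibrations are isomorphic over $\mathbb R$ near them. The multiple fibres are smooth, lie over the $t_i$, and have multiplicities $m_i$. In particular $X$ and $Y$ have the same $k$ and $q$.*
2. *A real smooth non-multiple fibre has no real point if and only if it lies over the extra cut.*
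3. *Let $t_i$ be real. If $m_i$ is odd, then $X(\mathbb R)\to\Delta(\mathbb R)$ is topologically trivial near $t_i$. If $m_i$ is even and the real fibres on one side of $t_i$ are non-empty, then all their components tend to the same circle of $F_{t_i}(\mathbb R)$.*

*Proof.* (1) Among the singular fibres, only the one over $u_0$ needs attention. With principal branches, the function
$$f(t)=\prod_i(-t/t_i)^{-1/m_i}$$
satisfies $f(\bar t)=\overline{f(t)}$, and near $0$ it jumps across each cut by the label. It thus defines a real section of $X$ over a small punctured disc. The map $w\mapsto w^N$ defines a generically finite rational map $X\dashrightarrow Y$. It sends our section to the section given by the monomial $f^N$, which extends over $0$. So our section is meromorphic and extends as well. By uniqueness of relatively minimal models, it identifies $X$ with $Y$ near the fibre over $u_0$.

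The monodromy of $T$ around $t_i$ is translation by $a_i^{\pm1}$. Here $a_i=\zeta_i\sqrt Q$ at the endpoints of the extra cut, and $a_i=\zeta_i$ otherwise. In both cases $a_i$ has order exactly $m_i$. After the base change $t-t_i=\pm s^{m_i}$ we obtain a smooth family $\widetilde X$. The deck group acts freely on it, translating the central fibre by the powers of $a_i$. The quotient is $X$, with a smooth fibre of multiplicity $m_i$.

(2) Over a real point with label $c$, the real structure is $w\mapsto c^{\pm1}\bar w$. It has fixed points if $|c|=1$. It has none if $|c|=\sqrt Q$, as one sees from absolute values modulo $Q^{\mathbb Z}$.

(3) If $m_i$ is odd, $(t-t_i)^{1/m_i}$ is a proper submersion on $X(\mathbb R)$ near the fibre. Let $m_i$ be even, and choose the sign in the base change so that real $s$ corresponds to the given side. The real fibres on that side tend to the image of $\widetilde X_0(\mathbb R)$, which is a torsor under $\mathbb R^*/Q^{\mathbb Z}$. If it has two components, then $Q>0$, and translation by the negative real number $a_i^{m_i/2}$ exchanges them. So its image is connected. ∎

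**(6.3) Lemma.** *There is a real divisor $D$ on $X$ with $D.F=N$. If there is no extra cut, then every real section of $Y$, viewed as a point of the Jacobian of the generic fibre of $X$, is represented by a real divisor on $X$.*

*Proof.* Put $K=\mathbb R(\Delta)$. On the geometric generic fibre of $X$, the divisor class $N\cdot(x)$ is the same for all $x\in T$. It is therefore Galois invariant. Its effective divisors form a Severi–Brauer variety over $K$, and we need a $K$-point of this variety.

By Witt's theorem [Wi], an element of $\operatorname{Br}K$ that vanishes at all but finitely many points of $\Delta(\mathbb R)$ is zero. It thus suffices to find a real divisor in our class on almost every real fibre. This is automatic when the fibre has a real point.

Over the extra cut the real structure is $w\mapsto\zeta\sqrt Q\,\bar w$, where $\zeta^{N/2}=1$ by (6.1). Put $w_0=Q^{-1/4}$ and consider the real divisor
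$$\tfrac N2\big((w_0)+(\zeta\sqrt Q\,w_0)\big).$$
The product of its points is $\zeta^{N/2}=1$. By Abel's theorem it is equivalent to $N\cdot(1)$, as required.

Without the extra cut, almost all real fibres have real points. The argument then applies to the sum of our class and any $K$-point of the Jacobian. Subtracting $D$ gives the second assertion. ∎

## 7. Construction of extremal surfaces

We use the deformation classification of elliptic surfaces, due to Kodaira, Iitaka, Kas and Seiler. See [FM, Ch. I, §7].

**(7.1) Theorem.** *Two relatively minimal elliptic surfaces with the same $k\ge1$, the same $q$ and the same multiplicities are deformation equivalent. A deformation of a surface of Kodaira dimension $1$ is an elliptic surface of Kodaira dimension $1$, with the same $k$ and $q$ and, if $k\geq1$, the same multiplicities.*

*Proof of necessity in Theorems 1.2 and 1.4.* Let $X$ deform to an extremal real surface $X'$. Non-real fibres come in pairs of equal multiplicity. In Kodaira dimension $1$, the conditions therefore follow from (7.1), (3.4) and (3.7).

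In lower Kodaira dimension, leaving aside $(k,q)=(0,1)$, the surface is rational or is birational to a K3, Enriques or abelian surface. In the first two cases $q=0$ and there is at most one multiple fibre, so the conditions hold. In the third case $X'$ has an elliptic fibration with multiplicities $(2,2)$, contrary to (3.4). In the last case we contract real $(-1)$-curves as in (3.4) and obtain an extremal real abelian surface. Its real part is a torus, whereas (2.3) gives Euler characteristic $-2$. ∎

For the existence statements, (7.1) shows that it suffices to construct one relatively minimal surface with the given invariants. The non-minimal case follows by blowing up real points.

In each construction, $F_*$ denotes a real dominant fibre $F_{t_i}$, or an ordinary real fibre if no multiplicity is even. For the divisor $D$ of (6.3), the number $D.F_*$ equals $N/m_i$ or $N$, respectively. In both cases it is **odd**.

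*End of the proof of Theorem 1.2.* Let $q\le k$, which forces $k\geq1$, and let the multiplicities be admissible. Apply Section 6 to $Y_{k,q}$, with $Q=t^n$. The positive half-axis lies in $\Delta_+$ and the negative one in $\Delta_-$.

Place the odd multiplicities on the negative half-axis. Place as many pairs of equal even multiplicities as possible at pairs of conjugate non-real points. Let $m_1,\dots,m_s$ be the remaining even multiplicities. If $e>0$, admissibility says that exactly one of them, say $m_1$, is dominant. Place them at points $0<t_1<\dots<t_s$. If $s\ge2$, use the extra cut $[t_1,t_s]$. It satisfies (6.1), because $m_2,\dots,m_s$ are not dominant.

We check with (6.2) that $X(\mathbb R)$ is connected. Over $\Delta_-$ it is a cylinder, which joins the connected set $F_{u_0}(\mathbb R)$ to the circle of $F_{u_1}(\mathbb R)$. If $s=0$, the two cylinders over $\Delta_+$ are attached to $F_{u_0}(\mathbb R)$. If $s\ge1$, then:

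- the two cylinders over $(u_0,t_1)$ are attached to $F_{u_0}(\mathbb R)$;
- there is no real point over $(t_1,t_s)$;
- the two cylinders over $(t_s,u_1)$ are joined to each other at $t_s$, and one of them is attached to the circle of $F_{u_1}(\mathbb R)$.

These cylinders are dense in $X(\mathbb R)$, which is therefore connected.

Let $\Theta_1,\dots,\Theta_{n-1}$ be all components but one of the fibre $I_n$. Their intersection matrix has determinant $\pm n$. The intersection matrix of $D,F_*,\Theta_1,\dots,\Theta_{n-1}$ thus has determinant $\pm n(D.F_*)^2$, which is odd. By (2.1), $h_1^{\rm alg}\ge n+1=h^{1,1}$. So $X$ is extremal by (2.3). ∎

*End of the proof of Theorem 1.3.* The case $e=0$ is contained in Theorem 1.2, so let $e\ge1$. Apply Section 6 to $Y_{k,0}$, with all $t_i$ on the negative half-axis and no extra cut. Let $F_1,\dots,F_e$ be the even fibres.

By (3.3) and (6.2), these fibres separate the real part over $\Delta_-$ into $e+1$ pieces. The two outer pieces are connected to each other through $\Delta_+$, and the $e-1$ inner ones are components of $X(\mathbb R)$. So $\#X(\mathbb R)=e$. As before, $D$, $F_*$ and the $\Theta_j$ span a lattice of rank $h^{1,1}$, so $h_+=0$. Then (2.2) gives $h_1=h^{1,1}+2(e-1)$.

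Removing the curves $F_i(\mathbb R)$ disconnects no component of $X(\mathbb R)$. Hence $[F_1],\dots,[F_e]$ are independent. Consider a linear relation between these classes, $[D]$ and the $[\Theta_j]$. Intersecting with $F_*$ shows that $[D]$ does not occur. Intersecting with the $\Theta_j$ then shows that they do not occur. So the relation is trivial, and
$$h_1^{\rm alg}\ge e+n=h^{1,1}+e-1 .$$
Equality holds by Section 4. ∎

*End of the proof of Theorem 1.4.* Put $f=s^2+15$ and $p=s^3+9s+54$. Let $\Delta$ be the curve of genus $2$ given by $z^2=f^3+1728$. Its two real branches are joined at the points $\infty_\pm$, where $z\sim\pm s^3$. So $\Delta(\mathbb R)$ is a circle. Direct expansion gives
$$z^2-p^2=27(s^2-2s+9)^2,\qquad (s+3)^3-3f\cdot(s+3)=-2p. \tag{7.2}$$
Let $Y\to\Delta$ be the relatively minimal model of
$$2(z-p)\,y^2=x^3-3fx+2z .$$
The cubic has constant non-zero discriminant. The zeros of $z-p$ are double, by (7.2) and because $p$ is prime to $s^2-2s+9$. So $Y$ is smooth over the affine part of $\Delta$.

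Put $x=s\xi$. The equation reduces to
$$27(y/s)^2=(\xi-1)^2(\xi+2)\ \text{ at }\infty_+,\qquad -4y^2=(\xi+1)^2(\xi-2)\ \text{ at }\infty_- .$$
In both cases the node has real tangents and the discriminant vanishes to order $6$. So $Y$ has two split fibres $I_6$, and $k=1$, $q=2$, $h^{1,1}=14$. Number their components cyclically $\Theta_0^\pm,\dots,\Theta_5^\pm$, with $\Theta_0^\pm$ meeting the zero section $O$.

By (7.2), $Y$ has the real sections
$$P_+=(s+3,\ 1),\qquad P_-=\Big(-s-3,\ \frac{3\sqrt3\,(s^2-2s+9)}{z-p}\Big).$$
The section $P_\pm$ passes through the node at $\infty_\pm$ and avoids the node at $\infty_\mp$. At $\infty_\pm$, its $\xi$-coordinate differs from the critical point $\pm\sqrt{f/s^2}$ of the cubic by a term of order exactly one in $1/s$. So it meets $\Theta_1^\pm$ or $\Theta_5^\pm$. Put $R_\pm=\Theta_1^\pm+\Theta_3^\pm+\Theta_5^\pm$. Then $R_\pm$ has even intersection with every fibre component, and
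$$(P_\pm-O).R_\pm=1,\qquad (P_\pm-O).R_\mp=0 .$$

Let the multiplicities satisfy the conditions of Theorem 1.4. Apply Section 6 at $u_0=\infty_+$, with no extra cut. Place the odd multiplicities and, if $e>0$, one dominant multiplicity at real points, so that all the others can be placed in conjugate pairs.

The points $\infty_\pm$ and the real even fibre, if there is one, divide $\Delta(\mathbb R)$ into arcs. Each arc has an endpoint among $\infty_\pm$, and one arc joins these two points. The real parts of both fibres $I_6$ are connected, so $X(\mathbb R)$ is connected by (6.2).

Let $D_\pm$ be real divisors of fibre degree zero representing $P_\pm$, as in (6.3). Near each singular fibre, $D_\pm$ is linearly equivalent to $P_\pm-O$ plus a vertical divisor. So $D_\pm.R_\pm$ is odd and $D_\pm.R_\mp$ is even.

Consider a linear relation between the fourteen classes
$$[D],\quad[F_*],\quad[D_+],\quad[D_-],\quad[\Theta_j^\pm]\ \ (1\le j\le5).$$
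Intersecting with $F_*$ eliminates $[D]$, and intersecting with $R_\pm$ eliminates $[D_\pm]$. Intersecting with the $\Theta_j^\pm$ shows that the relation involves only $[R_+]$, $[R_-]$ and $[F_*]$. Intersecting with $D_\pm$ and then with $D$ shows that it is trivial. Hence $h_1^{\rm alg}\ge14$, and $X$ is extremal by (2.3). ∎

**(7.3) Remark.** Let $X$ be relatively minimal and extremal, with $q=k+1\ge2$ and $\nu$ singular fibres. Its Picard number is $12k+2$. By the Shioda–Tate formula, its Jacobian has Mordell–Weil rank $\nu\geq1$. Modular surfaces have rank zero [Sho], so they cannot settle the case $k\ge2$ left open in Theorem 1.4.

## References

[AM] M. Akriche, F. Mangolte, *Nombres de Betti des surfaces elliptiques réelles*, Beiträge Algebra Geom. 49 (2008); arXiv:math/0604131.

[BH] A. Borel, A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961), 461–513.

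[BM] F. Bihan, F. Mangolte, *Topological types of real regular Jacobian elliptic surfaces*, Geom. Dedicata 127 (2007); arXiv:math/0606112.

[BPV] W. Barth, C. Peters, A. Van de Ven, *Compact complex surfaces*, Springer, 1984.

[BW] O. Benoist, O. Wittenberg, *On the integral Hodge conjecture for real varieties, I*, Invent. Math. 222 (2020); arXiv:1801.00872.

[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *On deformation types of real elliptic surfaces*, Amer. J. Math. 130 (2008); arXiv:math/0610063.

[FM] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

[Fu] L. Fu, *Maximal real varieties from moduli constructions*, arXiv:2303.03368.

[GH] B. Gross, J. Harris, *Real algebraic curves*, Ann. Sci. École Norm. Sup. 14 (1981), 157–182.

[Ma] F. Mangolte, *Surfaces elliptiques réelles et inégalité de Ragsdale-Viro*, Math. Z. 235 (2000); arXiv:math/9807020.

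[MavH] F. Mangolte, J. van Hamel, *Algebraic cycles and topology of real Enriques surfaces*, Compositio Math. 110 (1998), 215–237.

[Sho] T. Shioda, *On elliptic modular surfaces*, J. Math. Soc. Japan 24 (1972), 20–59.

[Si] R. Silhol, *Real algebraic surfaces*, Lecture Notes in Math. 1392, Springer, 1989.

[SS] M. Schütt, A. Schweizer, *On Davenport–Stothers inequalities and elliptic surfaces in positive characteristic*, arXiv:math/0608427.

[Wi] E. Witt, *Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefkörper über reellem Funktionenkörper*, J. reine angew. Math. 171 (1934), 4–11.
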